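# The range of the Elliott invariant without countability assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The range theorem of Lin and Niu, like its later generalizations, assumes countable K-groups and a metrizable trace simplex. We remove all cardinality assumptions on the groups, and allow any simplex of weight at most $\aleph_1$ and any Bauer simplex. The realizing algebras are simple, nuclear and $\mathcal Z$-stable. The bound $\aleph_1$ is sharp: we construct a Choquet simplex of weight $\aleph_2$ that is not the trace simplex of any C\*-algebra. All results hold in ZFC.

## 1. Introduction

An *invariant* is a tuple $((G_0,G_0^+,u),G_1,T,r)$, where

- $G_0$ is a simple weakly unperforated ordered abelian group with order unit $u\neq0$;
- $G_1$ is an abelian group;
- $T$ is a Choquet simplex;
- $r:T\to S_u(G_0)$ is a continuous affine surjection onto the state space.

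It is of *Lin–Niu type* if $S_u(G_0)$ is a Choquet simplex and $r$ preserves extreme points. For countable $G_0$, the first of these conditions is equivalent to the rational Riesz property [LN, §5]. We call a C\*-algebra *classifiable* if it is separable, unital, simple, nuclear and $\mathcal Z$-stable, and satisfies the UCT.

### Previous results

Suppose that $G_0,G_1$ are countable and $T$ is metrizable. Lin and Niu [LN] realize every such invariant of Lin–Niu type by a classifiable, locally subhomogeneous algebra $A$ such that $A\otimes M_{\mathfrak p}$ has tracial rank at most one for all UHF algebras $M_{\mathfrak p}$ of infinite type.

By Elliott [El] and Gong–Lin–Niu [GLN], every invariant with countable groups and metrizable simplex is realized by a classifiable ASH algebra. This algebra is unique by the classification theorem; see [CGSTW] for the statement and its history. Nonunital versions [GL], twisted groupoid models [Li] and untwisted groupoid models [IR] are also known. All these results concern separable algebras.

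For uncountable data, Goodearl and Handelman [GH] realized dimension groups of size $\aleph_1$ by locally matricial algebras. Wehrung [We] found a dimension group of size $\aleph_2$ that is not $K_0$ of a regular ring. Under an additional set-theoretic axiom, Vaccaro [Va] realized metrizable simplices by counterexamples to Naimark's problem. Transfinite chains of separable algebras, the usual method, do not reach beyond size $\aleph_1$.

### New results

Write $w(T)$ for the topological weight of $T$.

**Theorem A.** *Let $((G_0,G_0^+,u),G_1,T,r)$ be an invariant, with $G_0$ and $G_1$ of arbitrary cardinality. Suppose that $w(T)\le\aleph_1$, or that $T$ is a Bauer simplex. Then it is the Elliott invariant of a unital simple nuclear $\mathcal Z$-stable C\*-algebra $A$ with the following properties.*

1. *The density character of $A$ is $\max(\aleph_0,|G_0|,|G_1|,w(T))$, the least possible.*
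2. *Every separable subset of $A$ lies in a classifiable unital subalgebra. In particular, $A$ is locally approximated by subhomogeneous algebras.*
3. *If the invariant is of Lin–Niu type, then $A\otimes M_{\mathfrak p}$ has tracial rank at most one for every $\mathfrak p$ of infinite type.*

**Theorem B.** *There is a Choquet simplex of weight $\aleph_2$ that is not affinely homeomorphic to the tracial state space of any C\*-algebra. Nor is it the space of invariant states of any group action on a C\*-algebra. Consequently, some invariant of Lin–Niu type with $|G_0|=w(T)=\aleph_2$ and $G_1=0$ is not realized by any C\*-algebra.*

Uniqueness is not asserted in Theorem A, since it fails for nonseparable algebras [FK]. We do not determine exactly which non-Bauer simplices of weight greater than $\aleph_1$ occur.

To prove Theorem A, we change K-theory one generator or relation at a time by attaching a "cell" at a pure state. The attachment is a full amalgamated free product, yet it preserves simplicity, nuclearity, traces and the UCT. It is analogous in spirit to the orbit-breaking constructions of [DPS].

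## 2. Preliminaries

We write $T(B)$ for the tracial states, $\hat a(\tau)=\tau(a)$, and $\rho_B:K_0(B)\to\operatorname{Aff}T(B)$ for the pairing. Strict inequalities between functions are pointwise. A compact convex set $K$ is a simplex if and only if $\operatorname{Aff}K$ has interpolation for strict inequalities [Al, §II.3].

We use the Künneth theorem and the standard permanence properties of nuclearity and the UCT [Bl]. We also use that full hereditary subalgebras have the same K-theory and densely defined lower semicontinuous traces as the ambient algebra, and that $T(B\otimes C)\cong T(B)$ when $C$ has a unique tracial state.

Let $\mathcal L$ be the class of C\*-algebras in which every separable subset lies in a separable simple nuclear UCT subalgebra. Its members are simple and nuclear. It is closed under tensor products, corners and closures of directed unions.

The Razak–Jacelon algebra $\mathcal W\in\mathcal L$ is separable and has zero K-theory. Up to scaling it has a unique densely defined lower semicontinuous trace, which is bounded, and $\mathcal W\otimes\mathcal W\cong\mathcal W$ [EGLN].

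Let $\mathcal L_{\mathcal W}$ consist of those $B\in\mathcal L$ that have a tracial state and a specified nondegenerate copy of $\mathcal W$. Such a $B$ is $\sigma$-unital and nonelementary. Restricting traces to $\mathcal W$ shows that all densely defined lower semicontinuous traces on $B$ are bounded, and that $T(B)$ is compact.

The next two lemmas are standard; the first goes back to [CP].

**Lemma 2.1.** *Let $K$ be the set of states of $B$ invariant under a group of automorphisms, for example $K=T(B)$. If $K$ is compact and nonempty, then $\{\hat a:a=a^*,\ \|a\|\le1\}$ is dense in the unit ball of $\operatorname{Aff}K$.*

*Proof.* A bounded functional on $\operatorname{Aff}K$ has the form $\Lambda(f)=sf(\tau)-tf(\tau')$, with $s,t\geq0$ and $\tau,\tau'\in K$. The Jordan parts of $\omega=s\tau-t\tau'$ are invariant, by their uniqueness. Since the functions $f$ are affine, we may use these parts to represent $\Lambda$. Then
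$$\|\Lambda\|\le\|\omega\|=\sup\{\Lambda(\hat a):a=a^*,\ \|a\|\le1\}.$$
Apply Hahn–Banach. ∎

**Lemma 2.2.** *Let $B\in\mathcal L$ be unital with a tracial state, or let $B\in\mathcal L_{\mathcal W}$. Every separable subset lies in a separable subalgebra $B_0\in\mathcal L$, containing $1$ or $\mathcal W$ respectively, such that $T(B)\to T(B_0)$ is onto.*

*Proof.* Consider only subalgebras containing $1$, respectively $\mathcal W$. For self-adjoint $a\in C\subset B$, put $m_C(a)=\max_{T(C)}\hat a$. As the separable algebra $C$ increases, $m_C(a)$ decreases to $m_B(a)$. Indeed, extend maximizing traces to states of $B$; any cluster point is a tracial state.

Hence $m_C(a)=m_B(a)$ for all sufficiently large separable $C$. A countable iteration gives $B_0\in\mathcal L$ with $m_{B_0}(a)=m_B(a)$ for all self-adjoint $a\in B_0$. Surjectivity follows by separation. ∎

### Peak elements

A positive contraction $h\in B$ is a *peak element* if exactly one state $\varphi$ has $\varphi(h)=1$. Then $\varphi$ is pure, and $q=1_{\{1\}}(h)$ satisfies $qB^{**}q=\mathbb Cq$. Peak elements are *inequivalent* if their pure states are. We need three facts.

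**(P1)** If $h_1,h_2,\dots$ are positive contractions and exactly one state takes the value $1$ on all of them, then $\sum2^{-n}h_n$ is a peak element. By excision [AAP], every pure state of a separable algebra therefore comes from a peak element.

**(P2)** Inequivalent peak elements remain inequivalent peak elements in any subalgebra $B_0$ containing them. Indeed, their states extend uniquely from $B_0$, and equivalent pure states of $B_0$ are conjugate by a unitary of its unitization.

**(P3)** A tensor product of peak elements is a peak element, because a state with a pure marginal is a product state. Tensoring with a fixed peak element preserves inequivalence.

## 3. Attaching cells

Let $B\in\mathcal L_{\mathcal W}$, and let $h$ be a peak element, with $\varphi$ and $q$ as above. Put
$$J=\{b\in B:bq=qb=0\},\qquad N=J+\mathbb Ch.$$
If $b_0\in\mathcal W$ is strictly positive, then $(1-h)b_0(1-h)$ has range projection $1-q$. It is therefore strictly positive in the hereditary subalgebra $J$, and $1-q$ is the unit of $J^{**}$.

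Since $h-h^2\in J$, the space $N$ is a C\*-algebra with $N/J=\mathbb C$. As $B$ is nonelementary, $q\notin B$. Thus $N\to M(J)$ is injective, and $J$ is nonunital.

Every tracial state vanishes on the central cover of $q$, since that summand of $B^{**}$ is an infinite type I factor. In particular $T(J)\cong T(B)$.

**Definition.** A *cell at $h$* is a C\*-algebra $E$ with $N\subset E\subset M(J)$ such that $E/J$ is separable and commutative, with unit $h+J$.

**Enlarging a cell.** Suppose that $B\subset B'$ in $\mathcal L_{\mathcal W}$, with the same $\mathcal W$, and that $h$ is a peak element of $B'$. Then $J\subset J'$ is nondegenerate. Hence $M(J)\subset M(J')$ and $M(J)\cap J'=J$, so $E'=E+J'$ is a cell with $E'/J'=E/J$.

If homomorphisms $\pi$ on $B'$ and $\sigma$ on $E$ agree on $N$, then $\sigma(e)\pi(j')=\pi(ej')$ for $j'\in J'=\overline{JJ'}$. So they define a homomorphism on $E'$. It follows that $B'*_NE=B'*_{N'}E'$. We use this identification without further comment.

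### Structure of the pushout

**Proposition 3.1.** *Let $(h_i)_{i\in I}$ be pairwise inequivalent peak elements of $B\in\mathcal L_{\mathcal W}$, with cells $E_i$. Let $A$ be the universal C\*-algebra generated by $B$ and the $E_i$, with the two copies of each $N_i$ identified. Then:*

1. *$A$ is simple and nuclear, contains each $E_i$, and contains $B$ nondegenerately.*
2. *Restriction $T(A)\to T(B)$ is an affine homeomorphism.*
3. *Peak elements of $B$ inequivalent to every $h_i$ remain peak elements of $A$, and inequivalence among them is preserved.*

*Proof.* In a tracial GNS representation of $B$, each $J_i$ acts nondegenerately. The representation therefore extends to each $M(J_i)$, and hence to $A$. So $B\to A$ is injective, and so is $E_i\to A$, because $J_i$ is essential in $E_i$. Since $E_i=J_i+h_iE_i$, the inclusion $B\subset A$ is nondegenerate. Regard $B^{**}$ as a unital subalgebra of $A^{**}$.

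Because $J_i$ is an ideal of $E_i$, the projection $q_i$ commutes with $E_i$, and
$$(1-q_i)E_i\subset J_i^{**}\subset B^{**}.$$
Thus $A^{**}$ is generated by $B^{**}$ and the commutative algebras $q_iE_i$.

Let $z_i$ be the central cover of $q_i$ in $B^{**}$. These projections are mutually orthogonal, so they commute with all the generators and are central in $A^{**}$. Put $z=\sum z_i$. Compressing words in the generators and using $q_iB^{**}q_i=\mathbb Cq_i$ gives
$$(1-z)A^{**}=(1-z)B^{**},\qquad q_iA^{**}q_i=\overline{q_iE_i}^{\,w^*}.\tag{1}$$
So $q_i$ is an abelian projection with central cover $z_i$, and $zA^{**}$ is of type I. Hence $A^{**}$ is injective and $A$ is nuclear.

By (1), a state of $B$ vanishing on $z$ has a unique state extension to $A$. This extension is tracial if the original state is, and it has the same GNS von Neumann algebra. Tracial states vanish on $z$, as do pure states inequivalent to all the $\varphi_i$. Since $T(A)$ is compact, this proves assertions 2 and 3.

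Let $L$ be a proper closed ideal of $A$. Then $L\cap B=0$, and hence $L\cap E_i=0$.

- Suppose that a state $\omega$ of $A$ vanishes on $z$. Its restriction to $B$ has a state extension vanishing on $L$. By uniqueness, this extension is $\omega$. Thus $(1-z)L=0$.
- Suppose that $\omega(q_i)=1$. Its restriction to $E_i$ has a state extension $\omega'$ vanishing on $L$. We have $\omega'(h_i)=1$, so $\omega'(q_i)=1$, and (1) gives $\omega'=\omega$. Thus $q_iLq_i=0$, whence $z_iL=0$.

Therefore $L=0$. ∎

### K-theory

Exact sequences for amalgamated free products are studied in [Th, FG]. We prove the one we need directly, using a variant of Cuntz's rotation argument [Cu2].

**Proposition 3.2.** *Let $B\in\mathcal L_{\mathcal W}$ be separable, let $E$ be a cell, and put $A=B*_NE$. Then $A$ satisfies the UCT, and there is a Mayer–Vietoris sequence*
$$\cdots\to K_j(N)\to K_j(B)\oplus K_j(E)\to K_j(A)\to K_{j-1}(N)\to\cdots.$$

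*Proof.* Let $U=B*_JE$ be the pushout over $J$ alone, in the nonunital category. It contains copies $h_B\in B$ and $h_E\in E$ of $h$. We have $A=U/L$, where $L$ is the ideal generated by $h_B-h_E$.

*Step 1: the inclusion $E\to U$ is invertible in E-theory.* Put $X=\overline{BJ}$ and
$$R=\begin{pmatrix}B&X\\X^*&E\end{pmatrix}\subset M_2(U).$$
The lower right corner $E$ is full in $R$.

Let $(u_t)_{t\geq0}$ be a continuous approximate unit of $J$. For a positive contraction $c$ in the unitization of $J$, let $V_c$ be the column isometry with entries $c$ and $(1-c^2)^{1/2}$. Consider the homomorphisms
$$b\mapsto\operatorname{diag}(b,0)\quad(b\in B),\qquad e\mapsto V_ceV_c^*\quad(e\in E),$$
where $c=\lambda u_t+1-\lambda$ and $\lambda\in[0,1]$. As $t\to\infty$ they agree asymptotically on $J$, uniformly in $\lambda$. By universality they define an asymptotic morphism $U\to C([0,1],M_2(U))$.

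At $\lambda=0$ this is the corner embedding. At $\lambda=1$ both homomorphisms take values in $R$. We obtain an E-theory class $\beta:U\to R$ with a left inverse.

The restriction of $\beta$ to $E$ is homotopic, using $c=\lambda u_t$, to the full corner embedding $E\to R$, which is invertible. So $\beta$ also has a right inverse. Hence both $\beta$ and $E\to U$ are invertible.

*Step 2: $L$ is KK-equivalent to $\mathbb C$.* Put $C=E/J$. Form the nonunital free product $\mathbb C*C$, and let $q_0$ be the unit of its first factor. Let $F$ be the kernel of the split surjection $\mathbb C*C\to C$ that fixes $C$ and sends $q_0$ to $1_C$. It is the ideal generated by $q_0-1_C$.

By [Cu2], the inclusions of the factors give a KK-equivalence between $\mathbb C\oplus C$ and $\mathbb C*C$. By split exactness, the character $q_0\mapsto1$, $C\mapsto0$ restricts to a KK-equivalence $F\to\mathbb C$.

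In $U^{**}$, let $\ell$ be the complement of the unit of $J^{**}$. It commutes with $E$ and $h_B$, and $\ell h_B=q$. Define
$$\pi:\mathbb C*C\to\ell U^{**}\ell,\qquad q_0\mapsto q,\quad e+J\mapsto\ell e.$$

This map is injective. To see this, take any representation of $\mathbb C*C$ on $H$. Let $B$ act on
$$H'=(H_\varphi\otimes q_0H)\oplus(1-q_0)H$$
by $(\pi_\varphi\otimes1)\oplus0$. The complement of $\overline{JH'}$ is canonically $H$. Let $E$ act by multipliers on $\overline{JH'}$ and through $C$ on $H$. This representation of $U$ recovers the given one through $\pi$.

The element $h_B-h_E$ annihilates $J$, so it equals $\pi(q_0-1_C)$. Multiplying by words in $h_B$ and $E$ shows that $\pi(F)\subset L$.

Also $E\subset B^{**}+\ell E$ and $\ell B^{**}\ell=\mathbb Cq$. Compressing words gives $\ell U\ell\subset\pi(\mathbb C*C)$. Hence $\pi(F)$ is hereditary in $U$. It generates $L$ as an ideal, which proves Step 2.

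*Step 3.* Apply the same construction to the trivial cell $N$. This gives a morphism from the extension
$$0\to L_N\to B*_JN\to B\to0$$
to $0\to L\to U\to A\to0$. By Step 2 it induces a K-theory isomorphism on the ideals. The two long exact sequences and Step 1 give the Mayer–Vietoris sequence.

Finally, let $D$ be separable with $K_*(D)=0$. The cell $E$ is nuclear and satisfies the UCT. By Steps 1 and 2, the E-theory groups from $U$ and from $L$ to $D$ vanish, and hence so do those from $A$. Since $A$ is nuclear, $KK_*(A,D)=0$. This vanishing characterizes the UCT [Bl, §23.10]. ∎

**Corollary 3.3.** *In this situation the following hold, through the canonical maps.*

(a) *Suppose that $E/J=\mathbb C^2$ and that $x\in K_0(E)$ lifts the class of a minimal projection. Then $K_0(A)=K_0(B)\oplus\mathbb Zx$, with $x$ of infinite order, and $K_1(A)=K_1(B)$.*

(b) *Suppose that $E/J=C(\mathbb T)$ and that the generating unitary has index $y\in K_0(J)=K_0(B)$ of infinite order. Then $K_0(A)=K_0(B)/\mathbb Zy$ and $K_1(A)=K_1(B)$.*

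(c) *If $E/J=C(\mathbb T)$ and $K_*(B)=0$, then $K_0(A)=0$ and $K_1(A)=\mathbb Z$.*

*Proof.* Compare the six-term sequences for $J\subset N$ and $J\subset E$. In the three cases, $(K_0(E),K_1(E))$ is respectively
$$(K_0(N)\oplus\mathbb Zx,\ K_1(N)),\qquad (K_0(N)/\mathbb Zy,\ K_1(N)),\qquad (K_0(N),\ \mathbb Z),$$
with $K_1(N)=0$ in the last case. In each case $K_*(N)\to K_*(B)\oplus K_*(E)$ is injective. By Proposition 3.2, $K_*(A)$ is its cokernel. ∎

### Existence of cells

Let $J$ be separable, simple, nuclear, nonunital and $\mathcal Z$-stable. Suppose that $T(J)$ is nonempty and compact, and that all densely defined lower semicontinuous traces are bounded. Call a nonzero countably generated Hilbert $J$-module *soft* if its algebra of compact operators is nonunital. We use two known results.

**(M1)** The algebra $J$ has strict comparison. Soft modules with the same rank function on $T(J)$ are isomorphic, and every strictly positive continuous affine function is the rank of a soft module. This combines stable rank one and the computation of the Cuntz semigroup [FLL] with the Hilbert module theorem of [CEI].

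**(M2)** If $J$ has continuous scale, then $M(J)/J$ is purely infinite and simple [Lin].

Continuous scale holds here. Take an approximate unit with $e_{n+1}e_n=e_n$. For $m>n$ we have $d_\tau(e_m-e_n)\le1-\tau(e_{n-1})$, which tends to zero uniformly by Dini's theorem. By strict comparison, $e_m-e_n$ is eventually Cuntz below any given nonzero positive element, as required.

**Lemma 3.4.** *Let $B\in\mathcal L_{\mathcal W}$ be separable and $\mathcal Z$-stable, with a peak element $h$.*

(a) *For each $f\in\operatorname{Aff}T(B)$ there is a cell as in Corollary 3.3(a) such that $x$ has trace $f$. If $f=1/2$, then $x$ can be taken to be the class of a projection in $E$.*

(b) *For each $y\in\ker\rho_B$ there is a cell with $E/J=C(\mathbb T)$ and index $y$.*

Here traces are extended canonically from $J$ to $M(J)$.

*Proof.* The hereditary subalgebra $J$ satisfies the hypotheses above. We first recall why
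$$K_0(M(J))\cong\operatorname{Aff}T(J);\tag{2}$$
compare [LNg]. The trace of a multiplier projection is continuous, since it and the trace of its complement are lower semicontinuous.

If $P$ and $P'$ have equal traces, then $P\oplus1$ and $P'\oplus1$ define soft modules of equal rank. They are equivalent by (M1). If $0<f<1$, then (M1) decomposes the module $J$ into soft modules of ranks $f$ and $1-f$. This gives a projection $P\in M(J)$ of trace $f$, with $P,1-P\notin J$. This proves (2).

Put $Q=M(J)/J$ and $\bar h=h+J$. We use (M2) and Cuntz's description of the K-theory of purely infinite simple algebras [Cu1].

(a) Choose a projection $s\le\bar h$, different from $0$ and $\bar h$, whose class in $K_0(Q)$ is the image of $f$ under (2). Let $E$ be the preimage of $C^*(s,\bar h)$. The exponential map kills $[s]$, so $[s]$ lifts to some $x\in K_0(E)$. The image of $x$ in $K_0(M(J))$ differs from $f$ by an element coming from $K_0(J)$. Correct $x$ by that element.

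If $f=1/2$, take $P$ as above. The projections $P+J$ and $s$ are nontrivial and have the same class. They are therefore conjugate by a unitary of $Q$ connected to $1$. Lift this unitary and conjugate $P$ to get the required projection.

(b) By (2), $y$ vanishes in $K_0(M(J))$, so it is the index of a class in $K_1(Q)=K_1(\bar hQ\bar h)$. Represent this class by a unitary $v\in\bar hQ\bar h$ with full spectrum. Let $E$ be the preimage of $C^*(v)$. ∎

**Proposition 3.5.** *Let $\kappa$ be an infinite cardinal. Suppose that $B\in\mathcal L_{\mathcal W}$ has density at most $\kappa$ and has $\kappa$ pairwise inequivalent peak elements. Assume $K_0(B)=0$. Let $G$ be an abelian group with $|G|\le\kappa$, and let $\rho:G\to\operatorname{Aff}T(B)$ be a homomorphism.*

*Then there is $A\in\mathcal L_{\mathcal W}$, of density at most $\kappa$ and with $\kappa$ pairwise inequivalent peak elements, such that*
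$$(K_0(A),K_1(A),T(A),\rho_A)\cong(G,K_1(B),T(B),\rho).$$
*Each $g$ with $\rho(g)=1/2$ is the class of a projection in $A$.*

*Proof.* Split the peak elements into three families of size $\kappa$. The third family is kept unused.

*Generators.* Replace $B$ by $B\otimes\mathcal Z$, using (P1) and (P3). For $g\in G$, choose distinct elements $h_g$ of the first family.

By Lemmas 2.1 and 2.2, there is a separable subalgebra $B_g\in\mathcal L_{\mathcal W}$ of the form $B_g'\otimes\mathcal Z$, containing $h_g$, such that $T(B)\to T(B_g)$ is onto and $\rho(g)$ factors through it. Lemma 3.4(a) provides a cell over $B_g$ and a class $x_g$ of trace $\rho(g)$. Enlarge these cells to $B$, and attach all of them by Proposition 3.1. Call the result $A_1$.

Let $F\subset G$ be finite, and let $B'\subset B$ be a separable member of $\mathcal L$ containing $B_g$ for $g\in F$. Let $A(B',F)$ be obtained by attaching the cells indexed by $F$ to $B'$; this is allowed by (P2). By universality, $A_1$ is the inductive limit of the algebras $A(B',F)$. They are simple, so the connecting maps are injective.

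By Proposition 3.1(3), each $A(B',F)$ can be built one cell at a time. Proposition 3.2 therefore gives $A_1\in\mathcal L_{\mathcal W}$. Corollary 3.3(a) and continuity of K-theory give
$$K_0(A_1)=\bigoplus_{g\in G}\mathbb Zx_g,\qquad K_1(A_1)=K_1(B).$$
A tracial state of $A_1$ has norm one on the ideal $J$ of each cell, so on the cell it is the canonical extension. Hence $\rho_{A_1}(x_g)=\rho(g)$.

*Relations.* The kernel of the map $K_0(A_1)\to G$, $x_g\mapsto g$, is free abelian and is contained in $\ker\rho_{A_1}$. Choose a basis $(y_i)$ of it.

Repeat the construction with $A_1\otimes\mathcal Z$, the second family of peak elements, and Lemma 3.4(b). Lemma 2.2 ensures that each $y_i$ is represented in a separable subalgebra by a class vanishing on all its traces. The $y_i$ are linearly independent, so Corollary 3.3(b) applies at each step of every finite attachment.

The resulting algebra $A$ has $K_0(A)=G$, with the required pairing and unchanged $K_1$. By Proposition 3.1, the trace simplex and the unused peak elements are preserved. We added at most $\kappa$ separable cells, which gives the density bound. ∎

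## 4. Algebras with peak elements

### Arbitrarily many peak elements

The averaging of anticommuting translates below follows an idea of Narnhofer and Thirring [NT].

**Proposition 4.1.** *For every infinite cardinal $\kappa$ there is a unital $D_\kappa\in\mathcal L$ of density $\kappa$ with a unique tracial state and $\kappa$ pairwise inequivalent peak elements. It contains $C(\mathbb T^\kappa)$ unitally, and the trace restricts to Haar measure.*

*Proof.* Let $(c_m)_{m\geq1}$ list each positive integer infinitely often. Define $\theta:\mathbb Z\to\mathbb R$ by
$$\theta(j\cdot m!)=\frac1{2c_m}\quad(1\le j\le m),$$
and $\theta=0$ elsewhere.

Let $\Gamma$ be the free abelian group with basis $e_{i,a}$, for $(i,a)\in\kappa\times\mathbb Z$. Let $S$ be the shift $e_{i,a}\mapsto e_{i,a+1}$. The bilinear form
$$\beta(\gamma,\delta)=\sum_{i,a,b}\theta(a-b)\gamma_{i,a}\delta_{i,b}$$
is $S$-invariant. Take the twisted group C\*-algebra with $U_\gamma U_\delta=e^{2\pi i\beta(\gamma,\delta)}U_{\gamma+\delta}$. Let $D_\kappa$ be its crossed product by $S$, with implementing unitary $w$. Its canonical trace $\tau$ is faithful. The unitaries $U_{e_{i,0}}$ generate the required copy of $C(\mathbb T^\kappa)$.

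*Claim.* If $\gamma\ne0$ and $\omega$ is a state such that $|\omega(U_{S^k\gamma})|$ is independent of $k$, then $\omega(U_\gamma)=0$.

Choose $m$ with $c_m=\sum\gamma_{i,a}^2$, so large that $(m-1)!$ exceeds all differences between the $\mathbb Z$-coordinates in the support of $\gamma$. For $k=j\cdot m!$ with $1\le j\le m$, we have
$$\beta(S^k\gamma,\gamma)=\tfrac12,\qquad\beta(\gamma,S^k\gamma)=0.$$
So the $m+1$ unitaries $U_{S^{j\cdot m!}\gamma}$, $0\le j\le m$, anticommute pairwise. Multiply each by a phase so that $\omega$ takes the value $|\omega(U_\gamma)|$ on it, and let $x$ be their sum. Then $x^*x+xx^*=2(m+1)$, so
$$(m+1)|\omega(U_\gamma)|\le\sqrt{2(m+1)}.$$
Since $m$ can be arbitrarily large, the claim follows.

*Unique trace.* By the claim, a tracial state $\omega$ vanishes on $U_\gamma$ for $\gamma\ne0$. For $k\ne0$, conjugating $U_\gamma w^k$ by $U_\delta$ gives a multiple of $U_{\gamma+\delta-S^k\delta}w^k$. As $\delta$ varies, these conjugates form an infinite orthonormal family in $L^2(\omega)$. They all have the same trace, so Bessel's inequality gives $\omega(U_\gamma w^k)=0$. Thus $\omega=\tau$.

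*Simplicity.* The amenable group $\Gamma\rtimes\mathbb Z$ acts by conjugation on any nonzero quotient and fixes a state. That state is a trace. Since $\tau$ is faithful, $D_\kappa$ is simple.

The same arguments apply to the subalgebra $D_\Sigma$ defined by a nonempty countable set $\Sigma\subset\kappa$. It is nuclear and satisfies the UCT, being a crossed product by $\mathbb Z$ of a limit of noncommutative tori. Hence $D_\kappa\in\mathcal L$.

*Peak elements.* Put $w_i=U_{e_{i,0}}w$ and $h_i=(2+w_i+w_i^*)/4$. As $w_i$ is a Haar unitary, some state $\omega$ has $\omega(h_i)=1$, or equivalently $\omega(w_i)=1$. Any such state is invariant under $\operatorname{Ad}w_i$. By the claim, $\omega(U_\gamma w_i^k)$ is $1$ for $\gamma=0$ and $0$ otherwise. Thus $h_i$ is a peak element.

Its GNS space has an orthonormal basis indexed by $\Gamma$. For $j\ne i$, the unitary $w_j$ permutes this basis, up to phases, by
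$$\gamma\mapsto S\gamma+e_{j,0}-e_{i,0}.$$
This map increases $\sum_a\gamma_{j,a}$ by one, so all its orbits are infinite. Hence $w_j$ has no fixed vector in this representation, and $h_j$ is inequivalent to $h_i$. ∎

### Simplices of weight at most $\aleph_1$

We follow the transfinite construction of [GH], while keeping a pure state uniquely extendible, as in [AW].

**Lemma 4.2.** *Let $B,B'$ be separable unital simple infinite-dimensional AF algebras, and let $h\in B$ be a peak element. Every positive unital homomorphism $K_0(B)\to K_0(B')$ is induced by a unital embedding $\iota$ such that $\iota(h)$ is a peak element.*

*Proof.* Write $B=\overline{\bigcup F_n}$ with increasing unital finite-dimensional subalgebras. Choose decreasing projections $e_n$, with $e_n$ minimal in $F_n$. Exactly one state takes the value $1$ on all $e_n$, and it is pure.

Any two pure states of $B$ are conjugate by an approximately inner automorphism [KOS]. So we may assume that this is the state $\varphi$ of $h$. Since $B$ is simple and infinite-dimensional, $\sup_\tau\tau(e_n)\to0$.

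Let $(b_k)$ list a countable dense subset of $B'_{\rm sa}$, with each element repeated infinitely often. Start with $n_1=1$ and any unital embedding $\iota_1$ inducing the given map.

Given $\iota_k$ and $n_k$, the corner of $B'$ defined by $\iota_k(e_{n_k})$ is AF. It therefore contains a nonzero projection $p_k$ with
$$\operatorname{dist}(p_kb_kp_k,\mathbb Cp_k)<1/k.$$
For sufficiently large $n_{k+1}>n_k$, comparison gives a unitary in this corner that moves $\iota_k(e_{n_{k+1}})$ under $p_k$. Since $e_{n_k}$ is minimal, matrix units extend it to a unitary $v_k\in B'$ commuting with $\iota_k(F_{n_k})$. Put $\iota_{k+1}=\operatorname{Ad}v_k\circ\iota_k$.

The maps $\iota_k$ converge to an embedding $\iota$ inducing the given map. Every extension of $\varphi\circ\iota^{-1}$ takes the value $1$ on each $p_k$. Two extensions therefore differ by at most $2/k$ on $b_k$, so they coincide. ∎

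**Proposition 4.3.** *If $T$ is a Choquet simplex with $w(T)\le\aleph_1$, then $T\cong T(B)$ for a unital $B\in\mathcal L$ that has a peak element and density at most $\max(\aleph_0,w(T))$.*

*Proof.* Choose a continuous increasing chain $(V_\alpha)_{\alpha<\omega_1}$ of countable $\mathbb Q$-subspaces of $\operatorname{Aff}T$, each containing $1$ and having strict interpolation, whose union $V$ is dense. With the strict order, each $V_\alpha$ is a noncyclic simple dimension group. By [EHS], it is $K_0$ of a unital simple infinite-dimensional AF algebra.

Choose such an algebra $B_0$ for $V_0$, and a peak element $h\in B_0$. Use Lemma 4.2 at successor stages and closures of unions at limit stages. This gives a chain $(B_\alpha)$ realizing $(V_\alpha)$, in which $h$ remains a peak element.

The union $B$ lies in $\mathcal L$ and has $h$ as a peak element. Moreover,
$$T(B)=\varprojlim S_1(V_\alpha)=S_1(V)=T.$$
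If $T$ is metrizable, choose $V_0$ dense and take $B=B_0$. ∎

### Bauer simplices

**Proposition 4.4.** *The conclusion of Proposition 4.3 holds for every Bauer simplex $T$.*

*Proof.* Write $T=\operatorname{Prob}(X)$ with $X$ compact Hausdorff, and put $\lambda=\max(\aleph_0,w(T))$. Embed $X$ as a closed Haar-null subset of $Y=\mathbb T^\lambda$, by keeping one coordinate constant. Fix $x_0\in X$.

Let $D=M_2(D_\lambda)$, with tracial state $\sigma$. Embed $C(Y)$ in its upper left corner, and put $p=\operatorname{diag}(0,1)$. Let $I$ be the hereditary subalgebra generated by $C_0(Y\setminus X)$ and $p$. Then
$$P=I+C(Y)$$
is a unital subalgebra of $D$, with ideal $I$ and quotient $C(X)$. The restriction $\sigma|_I$ has norm one and is the unique tracial state of $I$. Thus the positive tracial functionals on $P$ are uniquely of the form $\mu+t\sigma$, where $\mu$ is a positive measure on $X$ and $t\ge0$.

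Choose positive integers $m_n$ such that the numbers $\eta_n=(m_n+1)/m_{n+1}$ are summable. In a matrix algebra $M_{k_n}$, choose orthogonal projections $g_n,g_n',g_n''$ of ranks $m_n$, $1$ and $2m_n(m_n+1)$. Define $\theta_n:P\to P\otimes D\otimes M_{k_n}$ by
$$\theta_n(b)=b\otimes1\otimes g_n+1\otimes b\otimes g_n'+b(x_0)\,p\otimes1\otimes g_n''.$$
Put $R_n=\bigotimes_{0\le j<n}(D\otimes M_{k_j})$ and $P_n=P\otimes R_n$. Let $P_\infty$ be the limit under $\theta_n\otimes\mathrm{id}_{R_n}$. Let $e$ be the unit of $P_0$, and put $B=eP_\infty e$.

*Membership in $\mathcal L$.* Take a nonzero element of $P_n$ and cut its image by $g_n'$. The result is a nonzero element of the simple unital subalgebra $1\otimes R_{n+1}$. So the image is full, and $P_\infty$ is simple.

For nonempty countable $\Sigma\subset\lambda$, perform the same construction using $D_\Sigma$ and the image of $X$ in $\mathbb T^\Sigma$. This gives a directed family of separable simple nuclear UCT subalgebras. Its union is dense, because each continuous function on $Y$ depends on countably many coordinates. Hence $B\in\mathcal L$.

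*Traces.* Give each factor $D\otimes M_{k_j}$ the trace $\sigma\otimes\operatorname{Tr}$. Since $e$ is full in each $P_n$, the traces on $B$ correspond to sequences $(\mu_n,t_n)$ with
$$\mu_n=m_n\mu_{n+1}+m_n(m_n+1)t_{n+1}\delta_{x_0},\qquad t_n=\|\mu_{n+1}\|+(m_n+1)t_{n+1}.$$
This system is equivalent to
$$t_n=\|\mu_n\|/m_n,\qquad\mu_n=m_n\bigl(\mu_{n+1}+\eta_n\|\mu_{n+1}\|\delta_{x_0}\bigr).$$
The normalization $\|\mu_0\|+t_0=1$ therefore determines every $\|\mu_n\|$ and $t_n$. The remaining condition on $\nu_n=\mu_n/\|\mu_n\|$ is
$$\nu_n=\frac{\nu_{n+1}+\eta_n\delta_{x_0}}{1+\eta_n}.$$
Put $\Lambda_n=\prod_{k\ge n}(1+\eta_k)^{-1}>0$. Every solution converges in norm, and the solutions are exactly
$$\nu_n=\Lambda_n\nu+(1-\Lambda_n)\delta_{x_0},\qquad\nu\in\operatorname{Prob}(X).$$
This gives an affine homeomorphism $T\cong T(B)$.

*A peak element.* Let $h$ be a peak element of $D$, with state $\psi$. Let $\psi_j$ be the state of the peak element $h\otimes g_j'$ of $D\otimes M_{k_j}$. Let $a_j\in P_{j+1}$ be $h\otimes g_j'$, placed in the last factor. The states
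$$\psi|_P\otimes\psi_0\otimes\cdots\otimes\psi_{n-1}$$
are compatible. They define a state taking the value $1$ on $e$ and on every $a_j$.

Conversely, let $\omega$ be a state with $\omega(a_j)=1$ for all $j$. For $n>j$, the image of $a_j$ in $P_n$ is dominated by the copy of $h\otimes g_j'$ in the $j$th factor. Hence, for $n\geq1$,
$$\omega|_{P_n}=\alpha_n\otimes\psi_0\otimes\cdots\otimes\psi_{n-1}$$
for a state $\alpha_n$ of $P$. Compatibility under $\theta_n$ forces $\alpha_n=\psi|_P$. Now apply (P1) to the elements $ea_je$. ∎

## 5. Proof of Theorem A

Put $\kappa=\max(\aleph_0,|G_0|,|G_1|,w(T))$, and define $\rho(g)(\tau)=r(\tau)(g)$.

### Construction

Take $B_T$ from Proposition 4.3 or 4.4. The algebra
$$B_T\otimes D_\kappa\otimes\mathcal W\in\mathcal L_{\mathcal W}$$
has zero K-theory, trace simplex $T$ and density $\kappa$. By (P1) and (P3), it has $\kappa$ inequivalent peak elements. Apply Proposition 3.5 with the group $G_1$ and the zero pairing. This gives $B_1$ with $(K_0,K_1)=(G_1,0)$.

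Apply Lemma 3.4(b) to $\mathcal W\otimes\mathcal Z$, with $y=0$. By Propositions 3.1 and 3.2 and Corollary 3.3(c), we get a separable $\mathcal W_1\in\mathcal L_{\mathcal W}$ with a unique tracial state and $(K_0,K_1)=(0,\mathbb Z)$.

Thus $B_1\otimes\mathcal W_1$ has K-theory $(0,G_1)$ and trace simplex $T$. Since $\mathcal W\otimes\mathcal W\cong\mathcal W$, it again satisfies the hypotheses of Proposition 3.5. Apply that proposition with $G_0$ and $\rho/2$. We obtain $B_2$ with K-theory $(G_0,G_1)$ and pairing $\rho/2$, together with a projection $p\in B_2$ of class $u$. Put
$$A=pB_2p\otimes\mathcal Z.$$

The tracial states of $pB_2p$ are the restrictions of $2\tau$, for $\tau\in T(B_2)$. So $A$ has the prescribed groups, unit class, simplex and pairing. Its density is at most $\kappa$. Equality holds because the density of an infinite-dimensional C\*-algebra bounds the sizes of its K-groups and the weight of its trace space.

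Call a unital subalgebra $A_0\subset A$ *good* if it is classifiable and $T(A)\to T(A_0)$ is onto. By Lemma 2.2 applied to $pB_2p$, every separable subset lies in a good subalgebra. Closures of increasing countable unions of good subalgebras are good. Good subalgebras are ASH by the separable range and classification theorems. This proves assertion 2.

In a good subalgebra, the positive cone of $K_0$ consists of zero and the classes that are strictly positive on all traces [Ro]. The same therefore holds for $A$. On the other hand,
$$G_0^+=\{0\}\cup\{g:\rho(g)>0\},$$
by [Bl, Theorem 6.8.5] and surjectivity of $r$. So the orders agree.

### Tracial rank

We express Lin–Niu type by a condition that passes to enough separable subalgebras.

**Lemma 5.1.** *Let $r:T\to K$ be a continuous affine surjection from a Choquet simplex onto a compact convex set. Then $K$ is a simplex and $r$ preserves extreme points if and only if the following holds:*

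(R) *If $f\in\operatorname{Aff}T$ and $g_1,g_2\in\operatorname{Aff}K$ satisfy $f<g_1\circ r,\ g_2\circ r$, then some $g\in\operatorname{Aff}K$ satisfies $f<g\circ r$ and $g<g_1,g_2$.*

*Proof.* Put $m=\sup\{g\in\operatorname{Aff}K:g<g_1,g_2\}$. In any compact convex set, a point $x$ is extreme if and only if $m(x)=\min(g_1(x),g_2(x))$ for all $g_1,g_2$. The forward implication is Hervé's criterion [Al, §I.4]. For the converse, if $x$ is the midpoint of $y\ne y'$, take $g_2=-g_1$ with $g_1(y)=1$ and $g_1(y')=-1$.

Suppose that $K$ is a simplex and $r$ preserves extreme points. The supremum defining $m$ is directed, so $m$ is affine and lower semicontinuous. The function $m\circ r-f$ is strictly positive on extreme points, and hence everywhere by Bauer's minimum principle. Compactness gives the required $g$.

Conversely, (R) transfers strict interpolation from $\operatorname{Aff}T$ to $\operatorname{Aff}K$, so $K$ is a simplex. If $\tau$ is extreme, then
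$$\min_jg_j(r\tau)=\sup\{f(\tau):f<g_1\circ r,\ g_2\circ r\}\le m(r\tau).$$
So $r\tau$ is extreme. ∎

For a good subalgebra, every state on $K_0$ comes from a trace, by the theorems of Blackadar–Rørdam and Haagerup. Also, $K_0\otimes\mathbb Q$ has dense image in the continuous affine functions on its state space. Thus, if $C=A$ or $C$ is good, its invariant is of Lin–Niu type exactly when the following holds:

(R′) If $a\in C_{\rm sa}$ and $x_1,x_2\in K_0(C)\otimes\mathbb Q$ satisfy $\hat a<\rho_C(x_1),\rho_C(x_2)$, then some $x\in K_0(C)\otimes\mathbb Q$ satisfies $\hat a<\rho_C(x)<\rho_C(x_1),\rho_C(x_2)$.

Suppose that $A$ satisfies (R′), and let $A_0$ be good. Choose increasing good subalgebras $A_n$ such that $A_{n+1}$ contains witnesses to (R′) for all $a$ in a countable dense subset of $(A_n)_{\rm sa}$ and all $x_1,x_2\in K_0(A_n)\otimes\mathbb Q$. All traces of $C=\overline{\bigcup A_n}$ extend to $A$, so $C$ satisfies (R′).

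By [LN] and classification, $C\otimes M_{\mathfrak p}$ has tracial rank at most one. The definition of tracial rank at most one tests a finite set and one nonzero positive element. In $A\otimes M_{\mathfrak p}$, any such data lie in an algebra $C\otimes M_{\mathfrak p}$ of this kind. This proves assertion 3. ∎

## 6. Proof of Theorem B

The use of Kuratowski's free set theorem is modelled on Wehrung's argument [We]. Here the obstruction comes from the triangle inequality for the seminorm defined by a state.

### The simplex

For finite $F\subset\omega_2$, we define finite-dimensional simplices $\Delta_F$, with compatible affine maps $\Delta_F\to\Delta_{F'}$ for $F'\subset F$.

Let $\Delta_\emptyset$ be a point, and let $\Delta_{\{\xi\}}=[-1,1]$. For $|F|\ge2$, let $L_F$ be the polytope of compatible families in $\prod_{F'\subsetneq F}\Delta_{F'}$. Let $\Delta_F$ be the simplex of probability measures on the vertices of $L_F$. The barycentre map $\Delta_F\to L_F$ is onto and defines the required maps. Put
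$$T=\varprojlim_F\Delta_F.$$
Induction on $|F|$ gives the following extension property.

**(Ext)** Every compatible family indexed by a collection of finite sets closed under taking subsets extends to a point of $T$.

In particular, each map $T\to\Delta_F$ is onto. The vector lattices $\operatorname{Aff}\Delta_F$ thus form a directed family of ordered subspaces with dense union in $\operatorname{Aff}T$. Hence $\operatorname{Aff}T$ has strict interpolation, and $T$ is a Choquet simplex.

Every $\varepsilon\in\{\pm1\}^F$ determines a vertex of $\Delta_F$, compatibly with restriction. Indeed, by induction its proper restrictions give a point of $L_F$ all of whose coordinates are vertices, and such a point is a vertex of $L_F$. So each $\varepsilon\in\{\pm1\}^{\omega_2}$ determines a point $v_\varepsilon\in T$.

Let $f_\xi:T\to[-1,1]$ be the coordinate at $\{\xi\}$. Then $f_\xi(v_\varepsilon)=\varepsilon_\xi$, so the $f_\xi$ are at mutual distance $2$. Since there are $\aleph_2$ finite sets $F$, it follows that $w(T)=\aleph_2$.

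### The obstruction

Suppose that $T$ is the space of tracial states, or of invariant states, of a C\*-algebra. Put $\delta=1/20$. By Lemma 2.1, choose self-adjoint contractions $a_\xi$ with $\|\hat a_\xi-f_\xi\|<\delta$. Define continuous affine functions
$$d_{\xi\eta}(t)=t\bigl((a_\xi-a_\eta)^2\bigr).$$
The operator inequality $(x+y)^2\le2x^2+2y^2$, for self-adjoint $x,y$, gives
$$d_{\xi\zeta}\le2d_{\xi\eta}+2d_{\eta\zeta}.\tag{3}$$

Working in the unitization, we have $v_\varepsilon((a_\xi-\varepsilon_\xi)^2)\le2\delta$. The same operator inequality and Cauchy–Schwarz now give
$$\begin{aligned}
d_{\xi\eta}(v_\varepsilon)&\le8\delta&&\text{if }\varepsilon_\xi=\varepsilon_\eta,\\
d_{\xi\eta}(v_\varepsilon)&\ge(2-2\delta)^2&&\text{if }\varepsilon_\xi\ne\varepsilon_\eta.
\end{aligned}\tag{4}$$

For each unordered pair $\{\xi,\eta\}$, choose a finite set $\Phi(\xi,\eta)$ containing it, such that $d_{\xi\eta}$ is within $\delta$ of a function factoring through $\Delta_{\Phi(\xi,\eta)}$. At two points with the same image in this simplex, the values of $d_{\xi\eta}$ differ by at most $2\delta$.

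There are distinct $\xi_1,\xi_2,\xi_3$ such that none belongs to the set $\Phi$ of the other two. This is Kuratowski's theorem in the case we need. To prove it, choose successively:

- $\xi_3\in\omega_2\setminus\omega_1$ outside all $\Phi(\alpha,\beta)$ with $\alpha,\beta<\omega_1$;
- $\xi_2\in\omega_1\setminus\omega$ outside all $\Phi(n,\xi_3)$ with $n<\omega$;
- $\xi_1\in\omega$ outside $\Phi(\xi_2,\xi_3)$.

Let $F$ be the union of the three sets $\Phi(\xi_i,\xi_j)$, and put $F_k=F\setminus\{\xi_k\}$. Thus $\Phi(\xi_i,\xi_j)\subset F_k$ when $\{i,j,k\}=\{1,2,3\}$.

Write $v_{abc}$ for the point with signs $a,b,c$ at $\xi_1,\xi_2,\xi_3$ and sign $+$ elsewhere. Put
$$t_1=t_3=\tfrac12(v_{+++}+v_{---}),\qquad t_2=\tfrac12(v_{++-}+v_{--+}).$$
For $k\ne l$, the points $t_k$ and $t_l$ have the same image in $\Delta_{F_k\cap F_l}$. Indeed, only one of the three distinguished coordinates remains, and both points average over its two signs.

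By (Ext), some $t\in T$ has the same image as $t_k$ in $\Delta_{F_k}$ for each $k$. By (4),
$$d_{\xi_1\xi_2}(t)\le10\delta,\qquad d_{\xi_2\xi_3}(t)\le10\delta,\qquad d_{\xi_1\xi_3}(t)\ge(2-2\delta)^2-2\delta.$$
Inequality (3) then gives $3.51\le2$, a contradiction.

Finally, let $G_0$ be a dense $\mathbb Q$-subspace of $\operatorname{Aff}T$ of cardinality $\aleph_2$ containing $1$, with the strict order. It is a simple dimension group with state space $T$. The invariant $((G_0,G_0^+,1),0,T,\mathrm{id})$ is of Lin–Niu type and is not realized. ∎
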